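\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}_3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ct}{\widetilde{C}}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the sectional characterization\\ of the Dade group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

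\begin{abstract}
For an odd prime $p$, Bouc and Th\'evenaz proved that the Dade group of a
finite $p$-group $P$ is the limit of the Dade groups of the sections of $P$ of
order at most $p^3$ and exponent dividing~$p$. We give a short proof of this
theorem. An element of the limit is read as a system of linear equations whose
unknown is a function on the subgroups of~$P$. We solve the system over
$\Z[1/p]$ and then remove the denominators. The classification of
endo-permutation modules is not used, and the fact that relative syzygies
generate the Dade group comes out as a corollary.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $k$ is a field of characteristic~$p$, and $P$
is a finite $p$-group. The Dade group $D(P)$ consists of the equivalence
classes of capped endo-permutation $kP$-modules. Each \emph{section} $(T,S)$
of~$P$, by which we mean that $S\trianglelefteq T\le P$, gives a
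deflation--restriction map $\Defres^P_{T/S}\colon D(P)\to D(T/S)$. Carlson and
Th\'evenaz~\cite{CT2} showed that very small sections suffice to distinguish
the elements of~$D(P)$. Bouc and Th\'evenaz~\cite{BT3} then determined which
families of elements on small sections come from~$P$.

To state their result, let $X$ be the extraspecial group of order $p^3$ and
exponent~$p$, and let $\cX(P)$ be the set of sections $(T,S)$ of $P$ for which
$T/S$ is elementary abelian of rank at most~$3$ or isomorphic to~$X$. The limit
below is the group of families $u_{T,S}\in D(T/S)$, indexed by $\cX(P)$, such
that ${}^xu_{T,S}=u_{{}^xT,{}^xS}$ for $x\in P$, and
$\Defres^{T/S}_{T'/S'}u_{T,S}=u_{T',S'}$ for $S\le S'\trianglelefteq T'\le T$.

\begin{theorem}[Bouc--Th\'evenaz]\label{main}
The deflation--restriction maps induce an isomorphism
\[
D(P)\;\longrightarrow\;\varprojlim_{(T,S)\in\cX(P)}D(T/S)\,.
\]
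\end{theorem}

Injectivity is the detection theorem of~\cite{CT2}, which we quote, as
does~\cite{BT3}. The issue is surjectivity. The proof in~\cite{BT3}, the only
one we know of, treats separately the torsion subgroup of $D(P)$ and the
quotient by it. It relies on Bouc's theorem that relative syzygies generate
$D(P)$ and on the Tornehave--Bouc induction theorem for Brauer relations, both
proved in~\cite{B2}. It also needs a M\"obius inversion formula from~\cite{BT2},
adjoints of forgetful functors between categories of biset functors, and a
further argument to bring the rank down to~$3$.

None of these is used here. An element of the limit provides a number $b(T,S)$
for each section with $T/S$ of order $p$ or elementary abelian of order~$p^2$.
It comes from a combination of relative syzygies as soon as an explicit linear
system $\partial f=b$ has a solution $f$ which is an integer-valued function on
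the conjugacy classes of subgroups of~$P$. We find such a solution in two steps.
\begin{itemize}
\item Going up the lattice of subgroups, we solve for one value of $f$ at a
time, allowing division by~$p$. The sections of rank~$3$ make the equations
consistent (Proposition~\ref{solve}).
\item By induction on $|P|$, we reduce to the case where $f$ vanishes on every
subgroup meeting a fixed normal subgroup $E\cong(\Z/p\Z)^2$ nontrivially. Each
remaining value is visible in one section isomorphic to $E$ or to~$X$, and is
therefore an integer (Proposition~\ref{clear}).
\end{itemize}
Apart from detection, the proof uses only Dade's theorem on elementary abelian
groups, the basic formalism of relative syzygies, and one congruence in the
Dade group of the single group~$X$. That congruence is known, and a direct
proof of it is added in an appendix.

Several ideas are borrowed. The equations $\partial f=0$ are the classical
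Borel--Smith conditions, which Bouc and Yal\c{c}\i n~\cite{BY} related to the
Dade group. Bouc~\cite{B3} describes $2D(P)$ by integers attached to the
sections of rank~$2$. He deduces this description from Theorem~\ref{main},
whereas we argue in the opposite direction. Our first step is in the spirit of
Artin's induction theorem. Our second step is essentially dual to the
Tornehave--Bouc theorem, of which Bartel and Dokchitser~\cite{BD} gave another
proof. Induction by means of a normal subgroup of rank~$2$ goes back to
Roquette, and related reductions occur in~\cite{B2} and~\cite{BD}.

\section{Superclass functions}

This section fixes notation for functions on subgroups and records two
elementary computations.

Put $R=\Z[1/p]$, so that $R/2R=\Z/2\Z$. Let $C(P,R)$ be the group of $R$-valued
functions on the set of subgroups of $P$ which are constant on conjugacy
classes, and let $C(P)$ be the subgroup of integer-valued functions. We identify
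the subgroups and sections of $T/S$ with those of $P$ lying between $S$
and~$T$. Thus $f\in C(P,R)$ has a restriction $f|_{T/S}\in C(T/S,R)$.

\begin{definition}
A section $(T,S)$ has \emph{rank $r$} if $T/S\cong(\Z/p\Z)^r$. A \emph{test
section} is a section of rank $1$ or~$2$. For $f\in C(P,R)$, set
\[
\partial f(T,S)=
\begin{cases}
f(S)-f(T)\ \in\Z/2\Z & \text{in rank }1,\\[1ex]
f(S)-\displaystyle\sum_{S<U<T}f(U)+p\,f(T)\ \in R & \text{in rank }2.
\end{cases}
\]
We call $f$ a \emph{Borel--Smith function} if $\partial f$ vanishes on all test
sections.
\end{definition}

Let $N\trianglelefteq P$ and $h\in C(P/N,R)$. The \emph{inflation} of $h$ is the
function $S\mapsto h(SN)$ on the subgroups of~$P$. Let $H$ be a subgroup of
index $p$ in~$P$ and $h\in C(H,R)$. The \emph{induction} of $h$ is defined by
\[
(\Ind_H^Ph)(S)=
\begin{cases}
\sum_{x\in[P/H]}h(S^x) & \text{if } S\le H,\\
h(S\cap H) & \text{otherwise.}
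\end{cases}
\]
This function lies in $C(P,R)$, because in the second case $P=SH$ and every
conjugate of $S$ is an $H$-conjugate. We let $\Ind_P^P$ be the identity.

\begin{lemma}\label{closure}
Inflation and induction take integer-valued functions to integer-valued
functions, and Borel--Smith functions to Borel--Smith functions.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $h$ be a Borel--Smith function and let
$(T,S)$ be a test section of~$P$.

Let $f$ be the inflation of~$h$. If the surjection $T/S\to TN/SN$ is bijective,
then $\partial f(T,S)=\partial h(TN,SN)=0$. If its image is trivial, then
$f|_{T/S}$ is constant and $\partial f(T,S)=0$. Otherwise $(T,S)$ has rank~$2$,
one intermediate subgroup has the same value as~$S$, and the other $p$ have the
same value as~$T$. Again $\partial f(T,S)=0$.

Now let $f=\Ind_H^Ph$. If $T\le H$, then
$\partial f(T,S)=\sum_x\partial h(T^x,S^x)=0$. If $S\not\le H$, then
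$(T\cap H)/(S\cap H)\cong T/S$ and
$\partial f(T,S)=\partial h(T\cap H,S\cap H)=0$. In the remaining case we may
take the representatives $x$ in~$T$, and they then normalize $S$ and
$T_0=T\cap H$. In rank~$1$, we get $f(S)-f(T)=(p-1)h(S)\in 2R$. In rank~$2$,
\[
\partial f(T,S)=p\,h(S)-\bigl(p\,h(T_0)+p\,h(S)\bigr)+p\,h(T_0)=0\,.\qedhere
\]
\end{proof}

The subgroups of order $p^2$ of $X$ are elementary abelian. Each has the form
$A=IZ$, where $Z$ is the centre of $X$ and $I\ne Z$ has order~$p$.

\begin{lemma}\label{extra}
With this notation, every $f\in C(X,R)$ satisfies
\[
\partial f(A,1)=f(1)-f(Z)+p\,\bigl(f(A)-f(I)\bigr)\,.
\]
In particular, if $f\in C(X)$, then $\partial f(A,1)$ modulo $p$ does not depend
on~$A$.
\end{lemma}

\begin{proof}
The $p$ subgroups of order $p$ of $A$ other than $Z$ are conjugate in~$X$.
\end{proof}

\section{The Dade group}

We now state the results that we quote, and express them in terms
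of~$\partial$.

Let $Y$ be a finite $P$-set. The \emph{relative syzygy} $\Omega_Y\in D(P)$ is
the class of the kernel of the augmentation $kY\to k$ if $Y$ is nonempty and has
no fixed point, and is zero otherwise. Define $\omega_Y\in C(P)$ by
$\omega_Y(S)=1$ if $Y^S\neq\emptyset$ and $\omega_Y(S)=0$ otherwise. By
triangularity, the functions $\omega_{P/Q}$, for $Q$ up to conjugation, form a
basis of~$C(P)$.

\begin{theorem}[{Bouc \cite[Theorem 1.7]{B1}}]\label{psi}
There are homomorphisms $\Psi_P\colon C(P)\to D(P)$ such that
$\Psi_P(\omega_Y)=\Omega_Y$ for every finite $P$-set~$Y$, and
$\Defres^P_{T/S}\Psi_P(f)=\Psi_{T/S}(f|_{T/S})$ for every section $(T,S)$ and
every $f\in C(P)$.
\end{theorem}

\begin{theorem}[Dade \cite{Da}]\label{dade}
If $V$ is an elementary abelian $p$-group, then $D(V)$ is the direct sum of the
cyclic groups generated by the $\Omega_{V/Q}$, for $Q<V$. The order of
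$\Omega_{V/Q}$ is $2$ if $|V:Q|=p$, and is infinite otherwise. In particular,
$\Psi_V$ is surjective.
\end{theorem}

\begin{theorem}[{Carlson--Th\'evenaz \cite[Theorem 13.1]{CT2}}]\label{detect}
An element $v\in D(P)$ is zero if $\Defres^P_{T/S}v=0$ for every test section
$(T,S)$.
\end{theorem}

For $v\in D(P)$ and a test section $(T,S)$ with quotient $V=T/S$, let
$\partial v(T,S)$ be the coefficient of $\Omega_{V/1}$ in $\Defres^P_{T/S}v$, in
the decomposition of Theorem~\ref{dade}. It lies in $\Z/2\Z$ in rank~$1$ and in
$\Z$ in rank~$2$.

\begin{lemma}\label{translate}
{\rm(a)} If $f\in C(P)$, then $\partial\Psi_P(f)=\partial f$.

{\rm(b)} An element $v\in D(P)$ is determined by $\partial v$.
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{psi}, it suffices to treat a test section of the form
$(P,1)$ and a basis element $f=\omega_{P/Q}$. Both sides are then $1$ if $Q=1$
and $0$ otherwise.

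(b) Let $V$ have rank~$2$ and let $Q<V$ have order~$p$. Deflation to $V/Q$ sends
$\Omega_{V/Q}$ to the generator of $D(V/Q)$ and kills the other generators
of~$D(V)$. So the coordinates of $w\in D(V)$ are $\partial w(V,1)$ and the
$\partial w(V,Q)$. Hence $\partial v$ determines $\Defres^P_{T/S}v$ for every
test section, and Theorem~\ref{detect} applies.
\end{proof}

\begin{proposition}\label{congruence}
If $v\in D(X)$, the integers $\partial v(A,1)$, where $A$ runs over the
subgroups of order $p^2$ of~$X$, are all congruent modulo~$p$.
\end{proposition}

\begin{proof}
Relative syzygies generate $D(X)$, by Bouc and Mazza~\cite{BM}. So the claim
follows from Lemmas~\ref{translate}(a) and~\ref{extra}. The appendix contains a
proof which does not use~\cite{BM}.
\end{proof}

\section{Solving the equations}

The two propositions of this section involve only subgroups and numbers. The
first one produces a solution with denominators.

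\begin{proposition}\label{solve}
Let $b$ be a conjugation-invariant function on the test sections of~$P$, with
values in $\Z/2\Z$ in rank~$1$ and in $\Z$ in rank~$2$. Suppose that for every
section $(T,N)$ of rank $2$ or~$3$ there is $g\in C(T/N)$ with $\partial g=b$ on
the test sections of~$T/N$. Then there is $f\in C(P,R)$ with $\partial f=b$.
\end{proposition}

\begin{proof}
We define $f(T)$ by induction on $|T|$, so that $\partial f(T,S)=b(T,S)$ for all
test sections with first term~$T$. Put $f(1)=0$. If $T\neq1$ is cyclic, there is
a single equation, which prescribes $f(T)$ modulo~$2$, and we take its solution
in $\{0,1\}$.

Let $T$ be noncyclic. For each section $(T,S)$ of rank~$2$, the corresponding
equation has a unique solution $f(T)=c_S$ in~$R$. We claim that $c_S$ does not
depend on~$S$. These subgroups $S$ correspond to the planes in $\Hom(T,\F_p)$,
and for two planes with zero intersection there is a third one meeting each of
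them in a line. So it suffices to compare $c_S$ and $c_{S'}$ when $N=S\cap S'$
has index $p^3$ in~$T$. Then $(T,N)$ has rank~$3$. Choose $g\in C(T/N)$ as in
the hypothesis, and put $h=f-g$ on the proper subgroups of~$T/N$. By the
definition of~$c_S$,
\[
p\,\bigl(c_S-g(T)\bigr)=\sum_{S<A<T}h(A)-h(S)\,.
\]
By induction, $\partial h(A,N)=0$ for each of the $p+1$ subgroups $A$ in this
sum. Among the subgroups $U$ of $T$ containing $N$ with index~$p$, the subgroup
$S$ lies in every~$A$ and each of the others lies in exactly one. Adding the
$p+1$ equations $\partial h(A,N)=0$ therefore gives
\[
p^2\bigl(c_S-g(T)\bigr)=p\sum_{S<A<T}h(A)-p\,h(S)=\sum_Uh(U)-(p+1)\,h(N)\,.
\]
The right-hand side does not involve~$S$, so $c_S=c_{S'}$. We let $f(T)$ be this
common value.

It remains to check the equation for a section $(T,M)$ of rank~$1$. As $T$ is
noncyclic, there is a section $(T,S)$ of rank~$2$ with $S<M$. Choose
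$g\in C(T/S)$ as in the hypothesis and put $h=f-g$ on~$T/S$. By induction,
$h(U)\equiv h(S)$ modulo $2R$ whenever $S<U<T$. Since $\partial h(T,S)=0$,
\[
p\,h(T)=\sum_{S<U<T}h(U)-h(S)\equiv p\,h(S)\equiv p\,h(M)\pmod{2R}\,.
\]
Thus $\partial h(T,M)=0$, as required. Finally, the value $f(T)$ is determined
by $b$ without any choice, so $f$ is invariant under conjugation.
\end{proof}

The second proposition removes the denominators. Let $\Ct(P)$ be the subgroup of
$C(P,R)$ consisting of the sums of an integer-valued function and a Borel--Smith
function.

\begin{proposition}\label{clear}
Suppose that $f\in C(P,R)$ satisfies the following conditions.
\begin{itemize}
\item[\rm(i)] For every section $(T,S)$ of rank~$2$, we have
$\partial f(T,S)\in\Z$.
\item[\rm(ii)] For every section $(T,N)$ with $T/N\cong X$, the integers
$\partial f(A,N)$, where $A/N$ runs over the subgroups of order $p^2$ of~$T/N$,
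are congruent modulo~$p$.
\end{itemize}
Then $f\in\Ct(P)$.
\end{proposition}

\begin{proof}
We use induction on~$|P|$. If $P$ is cyclic, any integer-valued function
congruent to $f$ modulo $2R$ differs from $f$ by a Borel--Smith function. So let
$P$ be noncyclic. Since $p$ is odd, $P$ has a normal subgroup
$E\cong(\Z/p\Z)^2$ (see \cite[Theorem~5.4.10]{Go}), and $C_P(E)$ has index $1$
or $p$ in~$P$.

Conditions (i) and (ii) pass to sections of~$P$. They hold for all elements of
$\Ct(P)$, by Lemma~\ref{extra}, so we are free to subtract such elements
from~$f$. By Lemma~\ref{closure}, inflation and induction preserve~$\Ct$.

\medskip\noindent\emph{Step 1: subgroups containing $E$.}
By induction, $f|_{P/E}\in\Ct(P/E)$. After subtracting its inflation, we may
assume that $f(S)=0$ whenever $S\ge E$.

\medskip\noindent\emph{Step 2: subgroups meeting $E$ nontrivially.}
Let $Q<E$ have order~$p$ and put $H=N_P(Q)$, a subgroup containing $C_P(E)$. By
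induction,
\[
f_Q=\Ind_H^P\Inf_{H/Q}^H\bigl(f|_{H/Q}\bigr)
\]
lies in~$\Ct(P)$. Let $S\cap E\neq1$. The value $f_Q(S)$ is a sum of terms
$f\bigl((S^x\cap H)Q\bigr)$. Unless $S^x\cap E=Q$, the subgroup $(S^x\cap H)Q$
contains~$E$ and the term is zero by Step~1. Hence $f_Q(S)=0$ if $S\cap E$ is
not conjugate to~$Q$. If $S\cap E=Q$, then $S\le H$ and only the trivial coset
contributes, so $f_Q(S)=f(S)$. After subtracting $\sum_Qf_Q$, with one $Q$ from
each $P$-conjugacy class, we may therefore assume that $f(S)=0$ whenever
$S\cap E\ne1$.

\medskip\noindent\emph{Step 3: the remaining values are integers.}
Let $S\cap E=1$ and put $N=C_S(E)$, a normal subgroup of~$SE$. The section
$(NE,N)$ has rank~$2$, and every subgroup $U$ with $N<U\le NE$ meets $E$
nontrivially. Thus
\[
\partial f(NE,N)=f(N)\,.
\]
If $S=N$, then $f(S)\in\Z$ by~(i). Otherwise $S/N$ has order $p$ and acts
nontrivially on~$E$, so $SE/N\cong X$. Its centre is $NZ/N$, where $Z=C_E(S)$.
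As $f(NZ)=f(SZ)=0$, Lemma~\ref{extra} gives
\[
\partial f(SZ,N)=f(N)-p\,f(S)\,.
\]
By~(ii), the difference $p\,f(S)$ of the last two displays lies in $p\Z$, and
again $f(S)\in\Z$. So $f\in C(P)$.
\end{proof}

\section{The main result}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
The map is injective by Theorem~\ref{detect}. Let $(u_{T,S})$ be an element of
the limit. For each test section $(T,S)$, put $b(T,S)=\partial u_{T,S}(T,S)$.
The compatibility conditions show that $b$ is invariant under conjugation and
that, for every $(T,N)\in\cX(P)$,
\begin{equation}\label{local}
b=\partial u_{T,N}\quad\text{on the test sections of }T/N\,.
\end{equation}
If $T/N$ is elementary abelian, then $u_{T,N}$ is in the image of $\Psi_{T/N}$
by Theorem~\ref{dade}. In view of Lemma~\ref{translate}(a),
Proposition~\ref{solve} applies and provides $f\in C(P,R)$ with $\partial f=b$.

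This function satisfies condition (i) of Proposition~\ref{clear} because $b$ has
integer values in rank~$2$. It satisfies (ii) by~\eqref{local} and
Proposition~\ref{congruence}. Hence there is $g\in C(P)$ with
$\partial g=\partial f=b$.

Put $v=\Psi_P(g)$, so that $\partial v=b$. For $(T,N)\in\cX(P)$, the elements
$\Defres^P_{T/N}v$ and $u_{T,N}$ of $D(T/N)$ have the same image
under~$\partial$, by~\eqref{local}. They are equal by Lemma~\ref{translate}(b).
Thus $v$ maps to the given family.
\end{proof}

The preimage that we found lies in the image of~$\Psi_P$. So we also recover the
following theorem, which was an ingredient of the proof in~\cite{BT3}.

\begin{corollary}[{Bouc \cite[Theorem 7.7]{B2}}]
For odd $p$, the group $D(P)$ is generated by relative syzygies.
\end{corollary}

\begin{remark}
The two kinds of sections of order $p^3$ have separate roles. Those of rank~$3$
serve only to show that $c_S$ is independent of~$S$ in
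Proposition~\ref{solve}. The extraspecial ones serve only in Step~3 of
Proposition~\ref{clear}. Neither kind can be omitted, as is shown at the end of
Section~5 of~\cite{BT3}.
\end{remark}

\section{Appendix}

We give here a direct proof of Proposition~\ref{congruence}. It is not needed by
a reader who accepts the computation of $D(X)$ in~\cite{BM}. The essential case
is that of an endo-trivial module, for which the congruence goes back to Carlson
and Th\'evenaz~\cite{CT1}. We lift the module to characteristic zero and compare
indices of fixed sublattices. This is the technique of factor equivalence and
regulator constants. Lemma~\ref{index} is a variant of the known behaviour of
such invariants in exact sequences (see \cite{BS} and~\cite{Ca}).

Let $\cO$ be a complete discrete valuation ring of characteristic zero with
maximal ideal $p\cO$ and residue field~$k$. Write $\ell$ for the length of an
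$\cO$-module, and $\nu_H$ for the sum of the elements of a group~$H$. Let
$A\cong(\Z/p\Z)^2$ and let $Q$ run over its subgroups of order~$p$. For an
$\cO A$-lattice~$W$, set
\[
\rho(W)=\ell\Bigl(W\Big/\sum_QW^Q\Bigr)\,.
\]
This is finite because $p=\sum_Q\nu_Q-\nu_A$, and it is additive on direct sums.

\begin{lemma}\label{index}
Let $0\to W_2\to W_1\to W_0$ be an exact sequence of $\cO A$-lattices whose last
map has a cokernel of finite length. For $H\le A$, let $\gamma(H)$ be the length
of the cokernel of $W_1^H\to W_0^H$. Then
\[
\rho(W_0)-\rho(W_1)+\rho(W_2)=\partial\gamma(A,1)\,.
\]
\end{lemma}

\begin{proof}
Suppose that $w_Q\in W^Q$ and $\sum_Qw_Q=0$. Applying $\nu_Q$ shows that
$p\,w_Q\in W^A$, hence $w_Q\in W^A$. So the kernel of the sum map
$\bigoplus_QW^Q\to W$ is naturally isomorphic to $(W^A)^p$. We obtain a complex
\[
\mathcal K(W):\qquad 0\to(W^A)^p\to\bigoplus_QW^Q\to W\to0
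\]
whose only homology is at $W$ and has length~$\rho(W)$. The sequence
$0\to\mathcal K(W_2)\to\mathcal K(W_1)\to\mathcal K(W_0)$ is exact, and the
cokernel of its last map has terms of lengths $p\,\gamma(A)$, $\sum_Q\gamma(Q)$
and $\gamma(1)$. Take Euler characteristics.
\end{proof}

\begin{proof}[Direct proof of Proposition~\ref{congruence}]
By Lemmas~\ref{translate}(a) and~\ref{extra}, we may change $v$ by any element
of the image of~$\Psi_X$.

\medskip\noindent\emph{Step 1: reduction to an endo-trivial module.}
Using Theorem~\ref{dade}, choose $g\in C(X/Z)$ with
$\Psi_{X/Z}(g)=\Def^X_{X/Z}v$. Extend $g$ to an element of $C(X)$ such that
$\partial g(IZ,I)=\partial v(IZ,I)$ for each noncentral subgroup $I$ of
order~$p$, and subtract $\Psi_X(g)$ from~$v$. As $N_X(I)=IZ$, we now have
$\Defres^X_{N_X(S)/S}v=0$ for all $S\ne1$. By a result of Puig (see
\cite[Lemma~1.2]{BT1}), this means that $v$ is the class of an endo-trivial
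module~$M$.

For each subgroup $A$ of order~$p^2$, we have $\Res^X_Av=m_A\Omega_{A/1}$, where
$m_A=\partial v(A,1)$. Restriction to $Z$ shows that the $m_A$ have the same
parity. After adding a multiple of $\Omega_{X/1}$, we may assume that
$m_A=-2n_A$ with integers $n_A\ge0$. Then $\Res^X_AM$ is isomorphic to
$\Omega^{-2n_A}k$ up to free summands, and the restriction of $M$ to any
subgroup of order $p$ is $k\oplus(\text{free})$.

\medskip\noindent\emph{Step 2: lifting.}
By Alperin's theorem~\cite{Al}, $M$ lifts to an $\cO X$-lattice~$L$. (Indeed,
the obstructions to lifting $X\to\mathrm{SL}(M)$ modulo successive powers of $p$
lie in $H^2(X,\mathfrak{sl}(M))$, which vanishes because $\mathfrak{sl}(M)$ is
free.) Note that a lattice for a $p$-group whose reduction is
$k\oplus(\text{free})$ has the form $\cO\oplus(\text{free})$, since free
summands lift and $\cO$ has no root of unity of order~$p$.

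In particular, the restriction of $L$ to any subgroup of order $p$ is
$\cO\oplus(\text{free})$, so the character of $L$ is $1$ on $X\setminus\{1\}$.
Hence $L$ has a sublattice $L'\cong\cO\oplus(\cO X)^r$ of the same rank. Define
$f\in C(X)$ by $f(H)=\ell(L^H/L'^H)$. Fix $A$, put $n=n_A$, and regard $L$ and
$L'$ as $\cO A$-lattices. Lemma~\ref{index}, with $W_2=0$, gives
\[
\partial f(A,1)=\rho(L)-\rho(L')\,.
\]

\noindent\emph{Step 3: computing modulo $p$.}
Choose exact sequences of $\cO A$-lattices $0\to L_{j+1}\to B_j\to L_j\to0$ with
$B_j$ free and $L_0=L$. The cokernel of $B_j^H\to L_j^H$ is the Tate cohomology
group $\hat H^0(H,L_j)\cong\hat H^{-j}(H,L)$. It is zero for $H=1$. For $|H|=p$
it is $\hat H^{-j}(H,\cO)$, of length $1$ if $j$ is even and $0$ if $j$ is odd.
By Lemma~\ref{index}, the integer $\rho(L_j)-\rho(B_j)+\rho(L_{j+1})$ is
therefore congruent modulo $p$ to $-1$ if $j$ is even and to $0$ if $j$ is odd.
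The alternating sum over $0\le j<2n$ reads
\[
\rho(L)-\rho(L_{2n})-\sum_{j=0}^{2n-1}(-1)^j\rho(B_j)\equiv-n\pmod p\,.
\]
The reduction of $L_{2n}$ is $k\oplus(\text{free})$, so
$L_{2n}\cong\cO\oplus(\text{free})$. Thus the lattices
$L_{2n}\oplus B_0\oplus B_2\oplus\dots\oplus B_{2n-2}$ and
$L'\oplus B_1\oplus B_3\oplus\dots\oplus B_{2n-1}$ both have the form
$\cO\oplus(\text{free})$. They have the same rank, so they are isomorphic, and
the left-hand side above equals $\rho(L)-\rho(L')$. We conclude that
\[
\partial v(A,1)=-2n_A\equiv2\,\partial f(A,1)\pmod p\,.
\]
By Lemma~\ref{extra}, this residue does not depend on~$A$.
\end{proof}

\end{document}
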